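\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Finger moves and stabilizations]{Finger moves and stabilizations \\ of knotted surfaces in $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baykur and Sunukjian proved that homologous surfaces in a $4$-manifold become smoothly isotopic after sufficiently many handle additions. For regularly homotopic surfaces we give a bound on the number of handles that is optimal up to an additive constant. Two connected surfaces, orientable or not, that differ by $n$ finger moves and $n$ Whitney moves in an oriented $4$-manifold become smoothly isotopic after $n+2$ stabilizations, whatever the fundamental groups involved. The bound drops to $n+1$ if the group of one complement is carried by the boundary of a tubular neighborhood, and to $n$ if it is generated by a meridian. The last bound is sharp for every $n$.
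\end{abstract}

\maketitle

\section{Introduction}

Surfaces in a $4$-manifold can be topologically isotopic without being smoothly isotopic, in which case they are called \emph{exotically knotted}. One way to compare such surfaces, or any two surfaces, is by \emph{stabilization}, the addition of an embedded handle. A stabilization is \emph{standard} if it is a connected sum with an unknotted torus or Klein bottle in a small ball.

Extending work of Hosokawa and Kawauchi \cite{HK} in $S^4$, Baykur and Sunukjian \cite[Theorem 1]{BS} proved that homologous surfaces $\Sigma_0,\Sigma_1\subset X$ (with equal normal Euler numbers, if non-orientable) become smoothly isotopic after sufficiently many stabilizations. They showed that standard ones suffice when the maps $\pi_1(\partial\nu\Sigma_i)\to\pi_1(X\setminus\Sigma_i)$ are onto, and in particular for exotic pairs whose complements have cyclic fundamental group. Their theorem does not say how many handles are needed. There is no universal bound, even for exotic pairs, by work of Guth \cite{Guth} for surfaces with boundary and of Auckly \cite{Auckly} for closed surfaces. A bound must therefore depend on how far apart the surfaces are, and we will measure this by regular homotopy.

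Say that $\Sigma_0$ and $\Sigma_1$ are \emph{$n$ finger moves apart} if some immersed surface $S$ is obtained, up to isotopy, from each of them by $n$ disjoint finger moves. Equivalently, they are joined by a regular homotopy with $n$ finger moves and $n$ Whitney moves \cite[Section 2.2]{JKRS}. By Smale--Hirsch theory \cite{Hirsch}, homotopic embeddings with the same normal Euler number are $n$ finger moves apart for some $n$. This covers every exotically knotted pair in any oriented $4$-manifold. When $X$ is simply connected, it covers every pair of homeomorphic connected surfaces to which the theorem of Baykur and Sunukjian applies. Our main result is the following.

\begin{thm}\label{main1}
Let $\Sigma_0$ and $\Sigma_1$ be closed connected surfaces, orientable or not, that are embedded in a compact oriented $4$-manifold $X$ and are $n$ finger moves apart. Then they become smoothly isotopic after $n+2$ stabilizations of each. If $\pi_1(\partial\nu\Sigma_0)\to\pi_1(X\setminus\Sigma_0)$ is onto, then $n+1$ stabilizations suffice, and those applied to $\Sigma_0$ are standard.
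\end{thm}

Resolving all the double points of $S$ gives a common stabilization with $2n$ handles (compare \cite{Mat}), and we know of no better general bound in the literature. The closest earlier results are these. For orientable surfaces, Singh \cite{Singh} turns a regular homotopy with at most $2n$ double points at a time into a sequence of stabilizations \emph{and destabilizations} along which the genus rises by at most $n+1$. This does not bound the number of handles that must be present at once: a sum of many spun trefoils is at distance one from the unknot in his sense. Joseph, Klug, Ruppik and Schwartz \cite{JKRS} treat the case in which $\Sigma_0$ is the unknotted sphere in $S^4$. There they obtain the bound $n+1$, and the bound $1$ when $n=1$; the proof of the latter was repaired by Dukes \cite{Dukes}.

As in \cite{Gabai,Singh,JKRS}, we remove the double points of $S$ by tubing along arcs. As in \cite[Section 3]{BS} and \cite{JKRS}, we use one trivial handle over and over, here to move the arcs. For a general fundamental group this breaks down, because different arcs call for different nontrivial handles. The new point is to choose the tubes so that, together with the fingers, they thread all the double points on a single cycle. One trivial finger then makes all the required handles trivial.

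For cyclic groups we remove the additive constant altogether.

\begin{thm}\label{main2}
In the setting of Theorem~\ref{main1}, suppose that $\pi_1(X\setminus\Sigma_0)$ is a cyclic group generated by a meridian. Then $n$ stabilizations suffice, and those applied to $\Sigma_0$ are standard. In particular, an exotically knotted pair with such groups that is $n$ finger moves apart becomes smoothly isotopic after $n$ standard stabilizations.

For every $n\geq1$ there is a pair of spheres in $S^4$ that satisfies the hypothesis of the first assertion and for which $n-1$ stabilizations do not suffice.
\end{thm}

Baykur and Sunukjian asked when a single standard stabilization is enough for an exotic pair. By Theorem~\ref{main2}, it is enough whenever the groups are generated by a meridian and the surfaces are one finger move apart.

The examples in Theorem~\ref{main2} also show that the bounds in Theorem~\ref{main1} exceed the best possible ones by at most $2$ and $1$, respectively. We do not determine the best constants, and we give no bound for surfaces that are homologous but not homotopic.

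\begin{question}
What is the least $C\in\{0,1,2\}$ such that, for all $n$, surfaces that are $n$ finger moves apart become smoothly isotopic after $n+C$ stabilizations?
\end{question}

Section~2 sets up handles and tubes on immersed surfaces and proves Theorem~\ref{main1}. Section~3 studies the symmetries of a finger when the group is cyclic and proves Theorem~\ref{main2}.

\section{Stable equivalence for regularly homotopic surfaces}

Everything below is smooth. An \emph{immersed surface} $S$ is the image of a self-transverse immersion of a closed connected surface $F$ into the interior of $X$. Each double point has two preimages in $F$, which we call its \emph{marked points}. We write $\cong$ for ambient isotopy. A path of self-transverse immersions extends to an ambient isotopy; in particular, so does an isotopy of $F$ that fixes the marked points. If $F$ is orientable, we orient it and use only handles that respect the orientation.

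\subsection{Adding handles and tubes to an immersed surface}\

A \emph{cord} is a path with interior in $X\setminus S$ and with ends at nonsingular points of $S$. Its direction is immaterial. A \emph{framing} of a cord is a choice of local orientations of $S$ at its two ends, up to reversing both. A framed cord $c$ determines the surface $S+c$, obtained by adding a handle along $c$ that is compatible with these orientations. The isotopy class of $S+c$ depends only on the homotopy class of $c$ among framed cords, where the ends are free to move \cite{Boyle,Kamada}, \cite[Section 2.1]{BS}. The proof, which rests on the isotopy of homotopic arcs in a $4$-manifold, is unaffected by double points.

A framed cord is \emph{trivial} if it is homotopic to a small cord with the same local orientation at both ends. In that case $S+c\cong S\# T^2$, the untwisted standard stabilization. If $\pi_1(X\setminus S)$ is generated by loops on the normal circle bundle of the nonsingular part of $S$, then every cord is trivial for one of its framings, and every stabilization is standard \cite[Lemma 3]{BS}.

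We describe finger moves \cite[Chapter 1]{FQ} as follows. Take local coordinates $(x,y,w)\in\R^2\times\C$ in which an immersed surface $Z$ is $\{w=0\}$. The \emph{bubble}
\[ \Theta=\{y=0,\ x^2+|w|^2=1\} \]
is a sphere that meets $Z$ at the ends of the arc $e=[-1,1]\times\{(0,0)\}$. A finger move on $Z$ amounts to adding a bubble, the tip of the finger, and joining it to $Z$ by a handle, the body of the finger. This handle leaves the equator $x=0$ of $\Theta$ in the direction of increasing $|w|$. The disk along which it meets $Z$ is its \emph{foot}. The two Whitney arcs are $e$ and an arc $e'$ on the bubble.

We will always assign a sign to each double point of $S$. If $F$ is oriented, this is the intersection sign. Otherwise we are free to choose it. In both cases the sign of $p$ singles out local orientations of the two sheets, up to reversing both, namely those that intersect with that sign. They frame the short cord $k_p$ that joins the two sheets near $p$. They also determine the \emph{resolution} of $p$, in which two transverse disks are replaced by the Hopf band compatible with these orientations. We always give opposite signs to the two double points $p,q$ of a finger. Sliding across the Whitney disk then shows that
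\begin{equation}\label{e:finger}
k_p \text{ and } k_q \text{ are homotopic framed cords of } S .
\end{equation}

By an \emph{arc} of $S$ we mean an embedded arc $b\subset F$ that joins marked points of two double points $p,q$ of opposite signs, and whose interior contains no marked point. A neighborhood of $b$ in $X$ has the form $\R\times\R^3$. In it, $S$ consists of a sheet $\R\times\ell$ containing $b$ and two sheets $\{\pm1\}\times\Pi$, where $\ell$ is a line and $\Pi$ is a plane orthogonal to $\ell$. Let $m\subset\Pi$ be a small meridian of $\ell$. The \emph{tubed surface} $S_b$ is obtained by deleting the two disks bounded by $\{\pm1\}\times m$ and inserting the tube $[-1,1]\times m$.

The \emph{radial cord} $r_b$ of $S_b$ is a radius of $\{0\}\times m$. It joins the tube to the sheet beneath it. Sliding $k_p$ and $k_q$ along the tube carries both to $r_b$, and they induce the same framing on it because $p$ and $q$ have opposite signs. With this framing,
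\begin{equation}\label{e:tube}
k_p,\ r_b \text{ and } k_q \text{ are homotopic framed cords of } S_b .
\end{equation}

For a set $B$ of disjoint arcs that end at distinct double points, $S_B$ denotes the result of tubing along all of them. We call $B$ an \emph{arc system} if it uses every double point, so that $S_B$ is embedded. An arc system induces a \emph{pairing} of the positive double points with the negative ones.

Tubing along Whitney arcs is known to give a stabilization of the surface before the finger moves \cite{Singh,JKRS}. We need the fact that this can be achieved with any pairing.

\begin{lemma}\label{l:adapted}
Let $S$ be obtained from an immersed surface $Z$ by $n$ finger moves, and let $\beta$ be any pairing of the new positive double points with the new negative ones. There is a set $B$ of $n$ disjoint arcs inducing $\beta$ such that $S_B$ is isotopic to a surface obtained from $Z$ by $n$ stabilizations. The isotopy fixes the double points of $Z$.
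\end{lemma}

\begin{proof}
Write $S$ as $Z$ together with bubbles $\Theta_i$ over disjoint arcs $e_i\subset Z$ and handles $h_i$. The fingers and $\beta$ arrange the new double points in cycles. For each cycle choose an embedded disk $\Delta\subset Z$ whose boundary runs through the corresponding arcs $e_i$, in the order and the directions dictated by the cycle. In a connected surface, any ordered collection of disjoint directed arcs can be isotoped to any other of the same size. So such disks exist, and we can take them disjoint from one another, from the feet, and from the double points of $Z$. Let $B$ consist of the parts of the circles $\partial\Delta$ that lie between the $e_i$.

Consider a cycle with $k$ fingers, and trivialize a thin tubular neighborhood of $Z$ near $\Delta$, with fiber coordinate $w$. After shrinking the bubbles towards $Z$, we may assume that they lie in this neighborhood and have the form $\{(z,w): z\in e_i,\ |w|=f_i(z)\}$. We may also assume that the handles meet the neighborhood only where they leave the bubbles, in the direction of increasing $|w|$. The $k$ tubes join the $k$ punctured bubbles into a torus $\{z\in\partial\Delta,\ |w|=f(z)\}$ with $f>0$. Extend $f$ to a positive function on $\Delta$. The torus then bounds the solid torus
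\[ V=\{z\in\Delta,\ |w|=f(z)\}, \]
which misses $Z$ and meets the handles only in their attaching disks.

Write $V$ as a $3$-ball $V_0$, containing these attaching disks, together with a $1$-handle. The union of $V_0$ and one of the $h_i$ is a $3$-ball that meets $Z$ in a disk. Hence $Z\cup\partial V_0$, joined by this $h_i$, is isotopic to $Z$. There remain the other $k-1$ handles $h_i$ and the $1$-handle of $V$, which are $k$ handles in all. Do this for each cycle.
\end{proof}

The next lemma is a form of the tube swap and tube move lemmas of \cite{Singh}.

\begin{lemma}\label{l:resolve}
If $b$ is an arc joining the double points $p$ and $q$, then $S_b+r_b$ is isotopic to the surface obtained from $S$ by resolving $p$ and $q$. In particular, its isotopy class depends neither on $b$ nor on the marked points of $p$ and $q$ at which $b$ ends.
\end{lemma}

\begin{proof}
Regard surfaces in $\R\times\R^3$ as movies in the first coordinate $x$. Push the two disks bounded by $\{\pm1\}\times m$ towards $x=0$, symmetrically, until they lie at $x=\pm\frac12$. Now $S$ agrees with $S_b$ for $|x|\geq\frac23$, and it is the product of $\ell$ with an interval for $|x|\le\frac13$. In each of the two remaining slabs it consists of two disks that meet once and are bounded by a Hopf link.

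The Hopf band bounded by $\ell\cup m$ is the union of a disk and a band $\sigma$ whose core is a radius of $m$. So the resolution in the left slab has the following movie. A band move along $\sigma$ changes $\ell\cup m$ into an unknotted line $\ell'$, and an isotopy then carries $\ell'$ to $\ell$. The reflection $x\mapsto-x$ preserves $S$ and reverses the ambient orientation. Since $p$ and $q$ have opposite signs, it takes the resolution in the left slab to the resolution in the right slab. The resolved surface therefore has the movie
\[ \ell\cup m\ \longrightarrow\ \ell'\ \rightsquigarrow\ \ell\ \rightsquigarrow\ \ell'\ \longrightarrow\ \ell\cup m , \]
in which the second isotopy is the reverse of the first. Cancel the two isotopies. What remains is $S_b$ with the handle $[-\frac12,\frac12]\times\sigma$ added. The core of this handle is $r_b$, and the handle is compatible with the local orientations at $p$.
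\end{proof}

A \emph{replacement} changes one arc of an arc system into another arc that joins the same two double points, possibly at different marked points, and misses the remaining arcs.

\begin{lemma}\label{l:connected}
Any two arc systems $B$ and $B'$ with the same pairing are related by isotopies and replacements.
\end{lemma}

\begin{proof}
The complement of disjoint arcs in $F$ is connected. Replacing the arcs of $B$ in turn, we may therefore assume that at every double point $B$ uses the marked point not used by $B'$. Make $B$ transverse to $B'$. If some $b'\in B'$ meets $B$, take the crossing nearest to one end of $b'$. Slide the arc of $B$ at that crossing along $b'$ and across that end. This is a replacement, since the end in question does not lie on $B$, and it removes one crossing. Once $B$ and $B'$ are disjoint, replace the arcs of $B$ by those of $B'$ one at a time.
\end{proof}

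\subsection{Stable equivalence}\

Lemma~\ref{l:resolve} lets us change an arc $b$ at the cost of the handle along $r_b$. In general these handles are nontrivial and different for different arcs. The following lemma gives a situation in which they are all trivial.

\begin{lemma}\label{l:cycle}
Let $S$ be obtained from an embedded surface by $n$ finger moves, the $i$-th of which creates the double points $p_i^+$ and $p_i^-$. Suppose that $k_{p_1^+}$ is a trivial cord of $S$. Let $B$ be any arc system that pairs $p_i^-$ with $p_{i+1}^+$ for all $i$ modulo $n$. Then $r_b$ is a trivial cord of $S_B$ for every $b\in B$.
\end{lemma}

\begin{proof}
Choose a thin regular neighborhood $\nu S$, and take the tubes thin enough to lie inside it. Then $X\setminus\nu S\subset X\setminus S_B$. We take the ends of the cords $k_p$ to lie off $B$, so that they are cords of both $S$ and $S_B$. The difficulty is that the homotopies \eqref{e:finger} need not be homotopies of cords of $S_B$, since the arcs of $B$ may cross the Whitney arcs. We get around this by looking at meridians first.

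For a framed cord $c$, let $m_0$ and $m_1$ be the meridians at its ends, oriented by the framing, and consider the loop $\omega(c)=m_0\,c\,m_1^{-1}\,c^{-1}$ in the complement. Whether $\omega(c)$ is null-homotopic depends only on the homotopy class of the framed cord, and it is null-homotopic if $c$ is trivial. Call a double point $p$ \emph{tame} if $\omega(k_p)$ is null-homotopic in $X\setminus S_B$. We can draw this loop in $X\setminus\nu S$, which is a deformation retract of $X\setminus S$. Hence $p_1^+$ is tame, and by \eqref{e:finger}, $p_i^-$ is tame if $p_i^+$ is. By \eqref{e:tube}, $p_{i+1}^+$ is tame if $p_i^-$ is. So all double points are tame, and $\omega(r_b)$ is null-homotopic in $X\setminus S_B$ for every $b\in B$.

\smallskip
\noindent\emph{Claim: Two framed cords with ends off $B$ that are homotopic as cords of $S$ are also homotopic as cords of $S_B$.}
\smallskip

We may arrange that throughout the homotopy the cord meets $\nu S$ only in two radial end segments, and that its ends cross $B$ transversely at finitely many times. Between these times we have a homotopy of cords of $S_B$. When an end crosses $b\in B$, the radial segment passes once through the tube along $b$. The cords just before and just after the crossing thus differ by a meridian of the tube, inserted at a point of the radial segment. The part of this segment inside the tube is a copy of $r_b$. Since $\omega(r_b)$ is null-homotopic, the inserted loop is homotopic to a meridian of the sheet on which the cord ends. Rotating the end of the cord once around that sheet removes it. This proves the claim.

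By the claim, $k_{p_1^+}$ is trivial in $S_B$, and \eqref{e:finger} holds in $S_B$. Applying \eqref{e:finger} and \eqref{e:tube} alternately around the cycle shows that every $r_b$ is homotopic to $k_{p_1^+}$ in $S_B$.
\end{proof}

\begin{thm}\label{t:onetrivial}
Let $S$ be obtained from each of the embedded surfaces $\Sigma_0$ and $\Sigma_1$ by $n$ finger moves. Suppose that one of the finger moves on $\Sigma_0$ is guided by a cord that is trivial for one of its framings. Then $\Sigma_0$ and $\Sigma_1$ become smoothly isotopic after $n+1$ stabilizations of each.
\end{thm}

\begin{proof}
We first choose signs for which the two double points of every finger, in either family, have opposite signs. If $S$ is oriented, the intersection signs have this property. Otherwise, the two families of fingers arrange the double points in cycles of even length, and we let the signs alternate along each cycle.

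Let $p$ be a double point of the trivially guided finger. Sliding one end of $k_p$ down the finger turns $k_p$ into a parallel copy of the guiding cord. A homotopy of this copy to a small cord of $\Sigma_0$ generically misses all the guiding cords, and hence misses the fingers if these are thin. So $k_p$ is trivial in $S$ for one of its framings. In the oriented case this is the given framing. In the non-orientable case we make it the given framing by reversing all signs if necessary. By \eqref{e:finger} the same then holds for the other double point of this finger.

Label the double points of the fingers on $\Sigma_0$ by $p_i^\pm$, with the trivially guided finger first. Let $\beta$ pair $p_i^-$ with $p_{i+1}^+$ for all $i$ modulo $n$. Suppose that $B$ and $B'$ are arc systems with pairing $\beta$, and that $B'$ is obtained from $B$ by replacing $b$ with $b'$. By Lemma~\ref{l:cycle}, and by Lemma~\ref{l:resolve} applied to $S_{B\setminus\{b\}}$,
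\[ S_B\# T^2\ \cong\ S_B+r_b\ \cong\ S_{B'}+r_{b'}\ \cong\ S_{B'}\# T^2 . \]
By Lemma~\ref{l:connected}, the isotopy class of $S_B\# T^2$ is therefore the same for all arc systems with pairing $\beta$.

Now apply Lemma~\ref{l:adapted} to each family of fingers, with this same pairing $\beta$. For $i=0,1$ it gives an arc system $B_i$ such that $S_{B_i}$ is an $n$-fold stabilization of $\Sigma_i$. Then $S_{B_0}\# T^2\cong S_{B_1}\# T^2$ is the required isotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $S$ be obtained from each $\Sigma_i$ by $n$ finger moves. Perform one more finger move on $S$, along a small cord away from both families of fingers. The result is obtained from each $\Sigma_i$ by $n+1$ finger moves, one of which is trivially guided. By Theorem~\ref{t:onetrivial}, $n+2$ stabilizations suffice.

Now suppose that $\pi_1(\partial\nu\Sigma_0)\to\pi_1(X\setminus\Sigma_0)$ is onto. There is nothing to prove if $n=0$. Otherwise every guiding cord on $\Sigma_0$ is trivial for one of its framings, so Theorem~\ref{t:onetrivial} applies to $S$ itself. All stabilizations of $\Sigma_0$ are standard by \cite[Lemma 3]{BS}.
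\end{proof}

\section{When are $n$ stabilizations enough?}

The handle $\#\,T^2$ in the last section served only to move arcs. We now show that when the group is cyclic, isotopies of the immersed surface can do this instead.

Let $Z$ be an immersed surface such that $\pi_1(X\setminus Z)$ is generated by a meridian. Let $S$ be obtained from $Z$ by one finger move, with new double points $p$ and $q$. The Whitney arc $e'$ on the bubble joins marked points $p_1,q_1$, and the Whitney arc $e$ joins $p_2,q_2$. Let $\G$ be the group of diffeomorphisms of $F$ that fix the marked points of $Z$ and are induced by diffeomorphisms of the pair $(X,S)$ that are isotopic to the identity of $X$. We consider these diffeomorphisms, and arcs, up to isotopy fixing the marked points.

\begin{prop}\label{p:transitive}
The group $\G$ acts transitively on the arcs that join a marked point of $p$ to a marked point of $q$.
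\end{prop}

The proof plays two descriptions of $S$ against each other, one as a finger and one as a pair of kinks.

\subsection{Moving the finger}\

Let $D'\subset F$ be the disk formed by the bubble and the body of the finger. It is a neighborhood of $e'$, and its only marked points are $p_1$ and $q_1$. Replacing $D'$ by the foot identifies $F$ with the domain of $Z$. Let $\tau$ be the Dehn twist along $\partial D'$, and let $D$ be a small disk neighborhood of $e$.

\begin{lemma}\label{l:finger}\
\begin{enumerate}
\item[(i)] Any two finger moves on $Z$ give isotopic surfaces, by an isotopy that fixes the marked points of $Z$.
\item[(ii)] We have $\tau^2\in\G$. If a diffeomorphism $\phi$ of $F$ is the identity on $D'$, and is isotopic to the identity relative to the marked points outside $D'$, then $\phi\in\G$ or $\phi\tau\in\G$.
\item[(iii)] If $F$ is non-orientable, some $\rho\in\G$ preserves $D$ and $D'$, keeping the orientation of $D$ and reversing that of $D'$.
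\end{enumerate}
\end{lemma}

\begin{proof}
The bubble $\Theta$ arises from a split unknotted sphere by a finger move into $Z$. So $\pi_1(X\setminus(Z\cup\Theta))$ is generated by a meridian of $Z$ and a meridian of $\Theta$, and these commute because of the linking torus at $p$. Consequently any two cords from $\Theta$ to $Z$ with the same ends are homotopic, and hence isotopic, once we allow them to rotate about the surfaces at their ends.

Parametrize the body of the finger by $h\colon D^2\times[0,1]\to X$. A parametrized handle with a given core and given ends is determined by a field of $2$-frames in the rank $3$ normal bundle of the core. There are two homotopy classes of such fields, since $\pi_1(SO(3))=\Z/2$. They differ by the full rotation $\theta(v,t)=(e^{2\pi it}v,t)$. Thus:
\begin{itemize}
\item[$(*)$] A parametrized handle that agrees with $h$ at both ends can be carried to $h$ or to $h\theta$ by an ambient isotopy fixing $Z\cup\Theta$ pointwise. Moreover, $h\theta^2$ can be carried to $h$.
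\end{itemize}
We will also use the diffeomorphism $R$ that rotates the coordinates $(x,y)$ through $\pi$ near the ball bounded by $\Theta$, cut off so as to preserve $Z$. It is isotopic to the identity, and it reflects $\Theta$ in its equator.

(i) By an isotopy preserving $Z$ we can match the two bubbles, and then the attaching disks of the two handles. After applying $R$ if necessary, the handles can be parametrized so that they agree at both ends. Now use $(*)$.

(ii) The rotation $\theta$ induces $\tau^{\pm1}$ on $F$, so $\tau^2\in\G$ by $(*)$. Regard $\phi$ as a diffeomorphism of the domain of $Z$ that is the identity on the foot. An isotopy from the identity to $\phi$ extends to an ambient isotopy that preserves $Z$ and fixes $\Theta$. Its final map $\Phi$ takes $h$ to a handle with the same ends. Following $\Phi$ by the isotopy in $(*)$ gives a diffeomorphism of $(X,S)$ that induces $\phi$ or $\phi\tau^{\pm1}$.

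(iii) Let $\Phi$ drag the foot once around an orientation-reversing loop in $Z$ that misses $D$. We can arrange that $R\Phi h$ agrees at both ends with $h\circ(\iota\times\mathrm{id})$, for a reflection $\iota$ of $D^2$. By $(*)$ we can carry this handle back onto the image of $h$. The resulting diffeomorphism of $(X,S)$ induces a half-turn of $D$ and reverses the orientation of $D'$.
\end{proof}

\subsection{Moving the kinks}\

By Lemma~\ref{l:finger}(i), it suffices to prove Proposition~\ref{p:transitive} for one convenient finger move. Let $\psi(u,t)$ be a complex-valued function on the half-plane $u\geq0$ that equals $1$ outside a compact set, and whose zeros are nondegenerate and lie in $u>0$. Then
\[ j_\psi(s,t)=\big(s^2,\ t,\ s\,\psi(s^2,t)\big)\in\R^2\times\C \]
is a self-transverse immersion of the plane, with one double point for each zero of $\psi$. For $\psi\equiv1$ it is an embedding, which we use as a chart for $Z$ near a nonsingular point.

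Two such functions with the same zeros and the same local degrees are homotopic through such functions, and so give isotopic immersions. Indeed, we can make them agree near their zeros, and then their quotient has a compactly supported logarithm.

Choose a compactly supported function $0\le\chi\le1$ that is even in $t$ and equals $1$ near $[0,2]\times\{0\}$. Put
\[ \kappa(u,t)=\chi\cdot(u-1+it)+1-\chi . \]
The only zero of $\kappa$ is $(1,0)$, and we call $j_\kappa$ and $j_{\bar\kappa}$ \emph{kinks}. Since $\kappa(u,-t)=\overline{\kappa(u,t)}$, both kinks and the flat plane are invariant under the maps
\[ (u,t,z)\mapsto(u,t,-z),\qquad (u,t,z)\mapsto(u,-t,\bar z). \]
These preserve the orientation of $\R^2\times\C$, and they generate a group that induces all four symmetries $(s,t)\mapsto(\pm s,\pm t)$ of the domain.

For large $N$, let $\psi(u,t)=\kappa(u,t-N)\,\overline{\kappa(u,t+N)}$. The surface $j_\psi$ has two kinks in disjoint balls. On the other hand, a function with the same zeros and degrees is obtained from $\psi\equiv1$ by creating a pair of zeros along the segment $\{1\}\times[-N,N]$. This pushes one sheet through the other by a finger move, whose Whitney arcs are $\{\pm1\}\times[-N,N]$. We take $S$ to be this surface. Thus $e$ and $e'$ are the vertical sides of the rectangle $[-1,1]\times[-N,N]\subset F$. Its horizontal sides are a path $\alpha_p$ from $p_1$ to $p_2$ and a path $\alpha_q$ from $q_1$ to $q_2$, one for each kink.

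\begin{lemma}\label{l:kink}
Let $\alpha$ be $\alpha_p$ or $\alpha_q$. Let $a$ and $b$ be arcs that start on $\partial\alpha$, are otherwise disjoint from $\alpha$, and end at the same marked point of the other new double point. Then $a$ and $b$ lie in the same $\G$-orbit.
\end{lemma}

\begin{proof}
The embedded paths $\alpha\cup a$ and $\alpha\cup b$ have a common endpoint, and each can be shrunk along itself towards this point. So there is an isotopy of $F$, fixing all marked points except those on $\alpha$, whose final map $\phi$ preserves $\alpha$ and takes $a$ to $b$. We may assume that on the disk containing the kink, $\phi$ is one of the four symmetries above.

Let $S'$ be $S$ with this kink replaced by a flat disk. The isotopy of $F$ extends to an ambient isotopy preserving $S'$. The final map preserves the orientation of $X$, so by the uniqueness of tubular neighborhoods we may assume that on the ball containing the kink it is the corresponding symmetry of the model. It then preserves $S$ and induces $\phi$.
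\end{proof}

\subsection{Surfaces with cyclic groups}\

\begin{proof}[Proof of Proposition~\ref{p:transitive}]
All arcs in this proof join $p$ to $q$. Call an arc \emph{good} if it lies in the $\G$-orbit of $e'$. Applying Lemma~\ref{l:kink} to $\alpha_p$ and then to $\alpha_q$ shows that every arc whose interior misses $\alpha_p\cup\alpha_q$ is good. In particular, each marked point of $p$ is joined to each marked point of $q$ by a good arc.

\smallskip
\noindent\emph{Claim: If $a$ is good, and $d$ meets $a$ in one common endpoint and nowhere else, then $d$ is good.}
\smallskip

After applying an element of $\G$, we may assume that $a=e'$. Then $d$ runs from $p_1$ to $q_2$ or from $q_1$ to $p_2$. Orient $D$ and $D'$ by an orientation of a neighborhood of the rectangle. We may assume that these two orientations agree along $d$. This is automatic if $F$ is orientable, and otherwise we achieve it by applying $\rho$ from Lemma~\ref{l:finger}(iii) if necessary. The two possibilities for the ends of $d$ are treated in the same way, so say that $d$ runs from $p_1$ to $q_2$.

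Let $d^+$ and $d^-$ be the two arcs from $p_1$ to $q_2$ that run parallel to the path $e'\cup\alpha_q$, one on each side. Their interiors miss $\alpha_p\cup\alpha_q$, so both are good. They are the images of $\alpha_q$ under the two half-twists along $e'$, so $d^+=\tau^{\epsilon}(d^-)$ for some $\epsilon=\pm1$.

The embedded paths $e'\cup d^+$ and $e'\cup d$ can both be shrunk along themselves towards $q_2$. So there is a diffeomorphism $\phi$, isotopic to the identity relative to the marked points outside $D'$, that preserves $e'$ and takes $d^+$ to $d$. By our assumption on orientations, we may take $\phi$ to be the identity on $D'$. By Lemma~\ref{l:finger}(ii), either $\phi$ or $\phi\tau^{\epsilon}$ lies in $\G$. Since
\[ d=\phi(d^+)=\phi\tau^{\epsilon}(d^-), \]
the arc $d$ is good in either case. This proves the claim.

We finish with the usual surgery argument for arcs (compare \cite{Hatcher}). Let $b$ be any arc, say from $p_i$ to $q_j$. Among the good arcs from $p_i$ to the \emph{other} marked point of $q$, choose an arc $a$ with the fewest crossings with $b$. Suppose there is a crossing, and let $b_0\subset b$ be the segment from $q_j$ to the nearest one. Let $d$ follow $a$ from $p_i$ as far as $b_0$, and then follow $b_0$ to $q_j$. Let $a_1$ follow all of $a$, making a detour around $b_0$ and $q_j$. Push both arcs off $a$ to the side on which $b_0$ lies, with $a_1$ further out than $d$. Then $a$, $d$ and $a_1$ have disjoint interiors. By the claim $d$ is good, and by the claim again $a_1$ is good. But $a_1$ has fewer crossings with $b$ than $a$ does, a contradiction. So $a$ meets $b$ only at $p_i$, and $b$ is good by the claim.
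\end{proof}

\begin{thm}\label{t:cyclic}
Let $S$ be obtained by $n$ finger moves from an embedded surface $\Sigma$ such that $\pi_1(X\setminus\Sigma)$ is generated by a meridian. If an arc system $B$ pairs the double points as the fingers do, then $S_B$ is isotopic to a surface obtained from $\Sigma$ by $n$ standard stabilizations.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $Z$ be the result of the first $n-1$ finger moves, and let $b\in B$ join the two double points of the last one. Finger moves and stabilizations only add relations to the fundamental group of the complement, so $\pi_1(X\setminus Z)$ is generated by a meridian.

By Lemma~\ref{l:adapted}, tubing $S$ along some arc between these two double points gives a stabilization of $Z$. By Proposition~\ref{p:transitive}, the same is true of $b$. This stabilization is standard, so we can move it away from the remaining fingers. Hence $S_b$ is isotopic to the result of the first $n-1$ finger moves on a standard stabilization $\Sigma'$ of $\Sigma$.

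The isotopy matches up the remaining double points. It therefore carries $B\setminus\{b\}$ to an arc system that pairs them as the fingers do. Since $\pi_1(X\setminus\Sigma')$ is generated by a meridian, the inductive hypothesis applies to $\Sigma'$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main2}]
Let $S$ be obtained from each $\Sigma_i$ by $n$ finger moves, and choose signs as in the proof of Theorem~\ref{t:onetrivial}. Apply Lemma~\ref{l:adapted} to the fingers on $\Sigma_1$, with $\beta$ the pairing given by the fingers on $\Sigma_0$. The resulting surface $S_B$ is an $n$-fold stabilization of $\Sigma_1$. By Theorem~\ref{t:cyclic}, it is also an $n$-fold standard stabilization of $\Sigma_0$. If $\pi_1(X\setminus\Sigma_1)$ is generated by a meridian too, as it is for an exotic pair, then the stabilizations of $\Sigma_1$ are standard as well.
\end{proof}

\begin{remark}
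All the constructions above take place in the interior of $X$. The upper bounds in Theorems~\ref{main1} and~\ref{main2} therefore also hold for compact connected properly embedded surfaces with a common boundary, with isotopies taken relative to the boundary.
\end{remark}

\subsection{Sums of spun trefoils}\

It remains to prove the last assertion of Theorem~\ref{main2}. The lower bound we use is well known; see \cite{Miyazaki,MP}.

Let $\Sigma_0\subset S^4$ be the unknotted sphere, and let $\Sigma_1$ be the connected sum of $n$ spun trefoils. This is a ribbon $2$-knot with fusion number at most $n$. It is shown in \cite{JKRS} that the fusion number of a ribbon $2$-knot bounds the number of finger moves in a shortest regular homotopy to the unknot. So $\Sigma_0$ and $\Sigma_1$ are $n$ finger moves apart.

The Alexander module of $\Sigma_1$ is $\big(\Z[t^{\pm1}]/(t^2-t+1)\big)^n$. Setting $t=-1$ maps it onto $(\Z/3)^n$, so it cannot be generated by fewer than $n$ elements. A stabilization equates two meridians, and thus divides the Alexander module by a cyclic submodule. Every stabilization of $\Sigma_0$ has trivial Alexander module. Hence at least $n$ stabilizations are needed to make $\Sigma_0$ and $\Sigma_1$ isotopic. \qed

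\end{document}
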